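# Same-sign dileptons from a vectorlike top partner at the HL-LHC: cancellation in pair production and the leading signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vectorlike top partner that mixes with the first generation can be produced through $uu\to TT$. This process has been projected to exclude couplings down to $g^\ast=0.056$ at the high-luminosity LHC (HL-LHC). We show that gauge invariance makes its $Z$ and Higgs exchanges cancel, for the singlet and for every other single multiplet. A closed-form bound places the signal more than 700 times below the published benchmark. The claimed exclusion points yield fewer than 0.03 events, and no selection of these events can reach below $g^\ast=0.17\,(M/1.5~{\rm TeV})$. For an arbitrary nondegenerate vectorlike sector, we show that an unsuppressed hard $W^+W^+jj$ signal requires a doublet with a right-handed $W$ current. For the singlet, the leading same-sign signal is instead $pp\to TW^+j$, of order $g^{\ast2}$ rather than $g^{\ast4}$. We obtain its rate in closed form at leading power. At $M=1.5$ TeV and $g^\ast=0.056$ it exceeds pair production about 600-fold or more.

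## I. INTRODUCTION

Vectorlike quarks (VLQs) appear in little Higgs and composite Higgs models and in many other extensions of the Standard Model (SM) [1,2]. Most LHC searches assume that they mix with the third generation [3]. Mixing with the first generation opens electroweak production from valence quarks [4], including the same-sign process $uu\to TT$ for a partner $T$ of charge $2/3$.

Buchkremer *et al.* [5] tabulated this process without interference terms, which they reported to be negligible. Fuks and Shao [6] computed QCD corrections in scenarios where $T$ couples to one boson at a time. Cui, Li and Liu [7] studied a singlet $T$ in the final state $\ell^+\ell^+jj$ with missing energy. For first-generation mixing they projected $2\sigma$ limits of $g^\ast=0.056$–$0.074$ at masses of 1.5–2.5 TeV. More recently, Moretti, Panizzi and Shang [8] simulated the process at finite width, kept the $Z$–Higgs interference as a numerically evaluated term, and recast Run 2 searches.

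In this work we determine analytically what gauge invariance allows in this channel. Degenerate scalar and pseudoscalar exchanges are known to cancel in same-sign top production in two-Higgs-doublet models [9]. We show that a VLQ cannot avoid this cancellation, because the two fields are the Higgs boson and the neutral Goldstone boson. We then bound the remainder, classify the models that escape, and calculate the process that takes over.

These results overturn the projection of Ref. [7] and identify the signal that should replace it. They do not establish a new detector-level limit below $g^\ast=0.056$, since the backgrounds to the new signal have not been calculated. All numbers below come from closed formulas and published inputs. No events were generated.

Section II treats the couplings, the pair-production amplitude and general VLQ sectors. Section III gives the HL-LHC rates, and Sec. IV concludes.

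## II. THE TOP PARTNER AND ITS PAIR PRODUCTION

### A. Couplings fixed by gauge invariance

For a partner of mass $M$, the left-handed first-generation couplings are

$$
\mathcal L=\kappa_W\frac{g}{\sqrt2}\bar T_L\gamma^\mu W^+_\mu d_L+\kappa_Z\frac{m_Z}{v}\bar T_L\gamma^\mu Z_\mu u_L-\kappa_h\frac{M}{v}\,h\,\bar T_Ru_L+{\rm H.c.},
\tag{1}
$$

with $v=246$ GeV. We neglect light-quark masses and Cabibbo mixing. The singlet Lagrangian of Ref. [7] has

$$
\kappa_W=\kappa_Z=\kappa_h=\kappa\equiv\frac{g^\ast}{2}\sqrt{\frac{R_L}{1+R_L}},
\tag{2}
$$

where $R_L$ is the ratio of the squared first- and third-generation couplings.

The equality of $\kappa_Z$ and $\kappa_h$ is exact in the mixing angles. To see this, write the mass terms of all charge-$2/3$ quarks as

$$
-\mathcal L=\bar\psi_R\,(\mathcal M_0+YH^0+Y'H^{0\ast})\,\psi_L+{\rm H.c.},\qquad H^0=\frac{v+h+iG^0}{\sqrt2}.
$$

Isospin conservation requires $T_3^L-T_3^R=0,\ +\tfrac12,\ -\tfrac12$ for the nonzero entries of $\mathcal M_0,\ Y,\ Y'$, respectively. The full mass matrix therefore obeys

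$$
\mathcal M\,T_3^L-T_3^R\,\mathcal M=\frac{v}{2\sqrt2}\,(Y-Y').
$$

Take the $(T,u)$ element in the mass basis, and call the corresponding elements of $Y$ and $Y'$ $A$ and $A'$. Since $\kappa_Z=2(T_3^L)_{Tu}$ and $m_u=0$,

$$
\kappa_Z=\frac{v(A-A')}{\sqrt2M},\qquad \kappa_h=\frac{v(A+A')}{\sqrt2M},\qquad \kappa_h^2-\kappa_Z^2=\frac{2v^2AA'}{M^2}.
\tag{3}
$$

With any number of singlets mixing with any generations, $Y'=0$. With any single multiplet mixing with the first generation, only one Yukawa coupling involves both $T$ and $u$, so $A$ or $A'$ vanishes. For doublets the same argument applies with $L\leftrightarrow R$. In all these models $\kappa_h^2=\kappa_Z^2$.

### B. The process $uu\to TT$

Label the momenta $u(p_1)u(p_2)\to T(p_3)T(p_4)$ and take real couplings. Define

$$
V=(\bar u_3\gamma^\mu P_Lu_1)(\bar u_4\gamma_\mu P_Lu_2),\qquad S_t=(\bar u_3P_Lu_1)(\bar u_4P_Lu_2),
$$

and let $S_u$ be $S_t$ with $3\leftrightarrow4$. For $q=p_3-p_1=p_2-p_4$, the Dirac equation gives

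$$
q_\mu\,\bar u_3\gamma^\mu P_Lu_1=M\bar u_3P_Lu_1,\qquad q_\mu\,\bar u_4\gamma^\mu P_Lu_2=-M\bar u_4P_Lu_2 .
$$

The $q^\mu q^\nu/m_Z^2$ term of the unitary-gauge propagator thus has the same spinor structure as Higgs exchange. Together the two diagrams give $(a_tV+b_tS_t)/v^2$, where

$$
a_t=\frac{\kappa_Z^2m_Z^2}{\hat t-m_Z^2},\qquad b_t=M^2\left[\frac{\kappa_Z^2}{\hat t-m_Z^2}-\frac{\kappa_h^2}{\hat t-m_h^2}\right].
\tag{4}
$$

After a Fierz rearrangement, the crossed diagrams give $(a_uV-b_uS_u)/v^2$, with $\hat t\to\hat u$ in the coefficients.

The minus sign in $b_t$ can be checked in Feynman gauge. For a singlet both vertices contain the field $H^0$, and

$$
\langle H^0H^0\rangle=\tfrac12\left(\langle hh\rangle-\langle G^0G^0\rangle\right).
$$

This vanishes when the electroweak symmetry is restored. The interference is therefore as large as the squared terms and cannot be dropped.

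The spin sums are

$$
\sum|V|^2=4\hat s(\hat s-2M^2),\qquad \sum|S_t|^2=(M^2-\hat t)^2,
$$

$$
\sum VS_t^\ast=-\sum VS_u^\ast=2M^2\hat s,\qquad \sum S_tS_u^\ast=M^4-\hat t\hat u .
$$

Including color, the initial-state average $1/36$ and the identical-particle factor $1/2$, we find

$$
\frac{d\hat\sigma}{d\hat t}=\frac{9D_t+9D_u+6I}{1152\pi\hat s^2v^4},
\tag{5}
$$

$$
D_t=4\hat s(\hat s-2M^2)a_t^2+4M^2\hat s\,a_tb_t+(M^2-\hat t)^2b_t^2,
$$

$$
I=4\hat s(\hat s-2M^2)a_ta_u+2M^2\hat s\,(a_tb_u+a_ub_t)+(\hat t\hat u-M^4)b_tb_u .
$$

Now set $\kappa_Z^2=\kappa_h^2=\kappa^2$ and $\Delta=m_h^2-m_Z^2$. Because $\hat t<0$,

$$
|a_t|\le\frac{\kappa^2m_Z^2}{|\hat t|},\qquad |b_t|=\frac{\kappa^2M^2\Delta}{(|\hat t|+m_Z^2)(|\hat t|+m_h^2)}\le\frac{\kappa^2M^2\Delta}{\hat t^2}.
\tag{6}
$$

Either exchange alone would give $|b_t|\simeq\kappa^2M^2/|\hat t|$. Since $|\hat t|$ is typically of order $M^2$, the cancellation suppresses the cross section by a factor of order $m_h^4/M^4$.

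The two endpoints of $|\hat t|$ have product $M^4$, sum $\hat s-2M^2$ and difference $\hat s\beta$, where $\beta=\sqrt{1-4M^2/\hat s}$. Hence

$$
\int\frac{d\hat t}{\hat t^2}=\frac{\hat s\beta}{M^4},\qquad
\int\frac{d\hat t}{|\hat t|^3}=\frac{\hat s\beta(\hat s-2M^2)}{2M^8},\qquad
\int\frac{(M^2-\hat t)^2}{\hat t^4}\,d\hat t=\frac{\hat s^2\beta(\hat s-M^2)}{3M^8}.
$$

The Cauchy–Schwarz inequality gives $2I\le D_t+D_u$. The integrated numerator of Eq. (5) is then at most $24\int D_t\,d\hat t$, so

$$
\hat\sigma\le\frac{\kappa^4\beta}{48\pi v^4M^4}\left[2m_Z^2(m_Z^2+m_h^2)(\hat s-2M^2)+\frac{\Delta^2}{3}(\hat s-M^2)\right]\le C\,\frac{\kappa^4\hat s}{M^4}.
\tag{7}
$$

For $m_Z=91.19$ GeV and $m_h=125.2$ GeV,

$$
C=\frac{2m_Z^2(m_Z^2+m_h^2)+\Delta^2/3}{48\pi v^4}=7.55\times10^{-4}.
$$

The last bound in Eq. (7) is linear in $\hat s=x_1x_2S$, where $\sqrt S$ is the collider energy. Its convolution with nonnegative parton distributions involves only the momentum fraction $\langle x\rangle_u$ of up quarks:

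$$
\boxed{\ \sigma(pp\to TT)\le C\,\kappa^4\,\langle x\rangle_u^2\,\frac{S}{M^4}\ }
\tag{8}
$$

This Born-level bound holds for every model covered in Sec. II A, with $\kappa=|\kappa_Z|$.

### C. General vectorlike sectors and finite widths

We next ask whether extra multiplets or off-shell diagrams can restore the signal. Consider any renormalizable VLQ sector with one Higgs doublet, and neglect the Yukawa couplings of all SM quarks except the top.

At leading power we set $v=0$, at fixed masses and Yukawa couplings, and replace each longitudinal $W^+$ by the Goldstone boson $G^+$ [10]. This limit applies when all transverse momenta and separations are hard compared with $m_W$. It also requires the splittings between multiplets to exceed their electroweak mixing terms.

**Selection rule.** *At $v=0$, no tree diagram for $uu\to d_id_jW^+W^+$ contains a heavy quark, for any $W$ polarizations, unless a doublet of hypercharge $1/6$ couples both to $u_R$ and to a right-handed down-type quark.*

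To prove this, diagonalize the $v=0$ mass matrix. Gauge vertices then never change a light quark into a heavy one. All bosonic vertices conserve Higgs number, defined as the number of $H$ quanta minus the number of $H^\dagger$ quanta.

A diagram has two quark lines, each running from a $u$ to a down-type quark. A line with exactly one Yukawa vertex would need a light-quark Yukawa coupling. Each line therefore has either none or at least two, and a line containing a heavy quark has at least two.

Because the diagram is a tree, the boson legs of a line lead to disjoint branches. Exactly one branch contains the other quark line. There are two cases.

1. *The other line has no Yukawa vertex.* Every scalar leg must then carry its Higgs number to an outgoing $G^+$. At most two of these exist, so the line has exactly two Yukawa vertices and emits Higgs number 2.

2. *Both lines have at least two Yukawa vertices.* Each line has at least one scalar leg leading to an outgoing $G^+$, which uses up both external bosons. Each therefore has exactly one further scalar leg, and these join in one propagator. One line emits this scalar and the other absorbs it. The net Higgs numbers emitted are 2 and 0.

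In both cases one line loses a full unit of hypercharge. The only such transition is $u_R\to d_R$, and the fermion between its two Yukawa vertices is a doublet of hypercharge $1/6$. This proves the rule. The argument holds diagram by diagram, so inserting widths in the propagators does not alter it.

For a singlet, the entire new contribution to the hard amplitude is thus power suppressed, whether it is doubly resonant, singly resonant or nonresonant.

The proof also identifies the only leading-power way to produce two partners that both decay to $W^+d$. In case 2, the second line is $u_LH^0\to T\to d_LG^+$, so this $T$ belongs to a singlet or triplet of hypercharge $2/3$. The minimal model contains a singlet $T$ and a doublet $Q=(T',B')$:

$$
-\mathcal L\supset\lambda\,\bar T_R(H^0u_L-H^+d_L)+\lambda_u\bar Q_L\tilde Hu_R+\lambda_d\bar Q_LHd_R+{\rm H.c.}
\tag{9}
$$

Here $\lambda=\sqrt2\kappa M/v$ and $\lambda_{u,d}=\sqrt2\kappa_{u,d}M'/v$, where $M'$ is the doublet mass.

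The exchange in $u_Lu_R\to TT'$ is $\langle H^0H^{0\ast}\rangle$, which does not cancel. The two initial helicity assignments do not interfere. Each has the spin sum $\lambda^2\lambda_u^2(M^2-\hat t)(M'^2-\hat t)/\hat t^2$. If $\tau_\pm$ are the endpoints of $|\hat t|$, then $\tau_+\tau_-=M^2M'^2$, and

$$
\hat\sigma(uu\to TT')=\frac{\lambda^2\lambda_u^2F}{32\pi\hat s^2},\qquad F=2(\tau_+-\tau_-)+(M^2+M'^2)\ln\frac{\tau_+}{\tau_-}.
\tag{10}
$$

The two branching ratios into $W^+d$ are $1/2$ and $\kappa_d^2/(\kappa_u^2+\kappa_d^2)$. The doublet also induces a right-handed $W$ coupling $|V^R_{ud}|=|\kappa_u\kappa_d|$. Using $\kappa_u^2+\kappa_d^2\ge2|V^R_{ud}|$, we obtain

$$
\hat\sigma\times{\rm Br}(T\to W^+d)\,{\rm Br}(T'\to W^+d)\le\kappa^2\,|V^R_{ud}|\,\frac{M^2M'^2F}{32\pi v^4\hat s^2},
\tag{11}
$$

with equality for $|\kappa_u|=|\kappa_d|$. The restored signal is tied to a right-handed current, which semileptonic decays limit to about $10^{-3}$ [11]. Doublets of this kind have been proposed to explain the Cabibbo-angle anomalies [12].

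## III. SIGNAL RATES AND DISCOVERY POTENTIAL

### A. What pair production can reach

We follow Ref. [7] in taking $\sqrt S=14$ TeV, 3000 fb$^{-1}$, a $K$ factor of 1.3 and the narrow-width approximation. For $M\ge1.5$ TeV, the probability that both singlets decay through $W^+\to e^+\nu$ or $\mu^+\nu$ is below $0.0125$.

Global fits give $\langle x\rangle_u\approx0.2$ at TeV scales [13], and we use $\langle x\rangle_u\le1/4$. Equation (8) then bounds the Born cross section and the number of dilepton events before any cut:

$$
\sigma(pp\to TT)\le713~{\rm fb}\times\kappa^4\left(\frac{1.5~{\rm TeV}}{M}\right)^4,\qquad N_{TT}\le3.5\times10^4\,\kappa^4\left(\frac{1.5~{\rm TeV}}{M}\right)^4 .
\tag{12}
$$

At $g^\ast=0.1$ and $R_L=1$, the dilepton cross section is below $1.9\times10^{-5}$ fb for $M=1.5$ TeV and below $5.8\times10^{-6}$ fb for $M=2$ TeV. Table I of Ref. [7] lists 0.014 fb and 0.0069 fb after basic cuts. These exceed the bounds by factors above 700 and 1100.

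The conflict does not depend on a parton fit. The momentum sum rule alone, $\langle x\rangle_u\le1$, leaves a factor above 45. We have not examined the simulation files of Ref. [7] and do not identify the origin of its larger rate.

**TABLE I.** Upper bounds on the pair-production dilepton yield at the $2\sigma$ exclusion points of Ref. [7], for 100% efficiency.

| $M$ (TeV) | $R_L$ | Claimed limit on $g^\ast$ | Maximum number of events |
|---|---|---|---|
| 1.5 | $\infty$ | 0.056 | 0.022 |
| 2.5 | $\infty$ | 0.074 | 0.009 |
| 1.5 | 1 | 0.08 | 0.023 |
| 2.0 | 1 | 0.09 | 0.012 |
| 1.5 | 0.02 | 0.42 | 0.027 |
| 2.0 | 0.02 | 0.45 | 0.011 |

For $s$ signal and $b$ background events, the exclusion significance used in Ref. [7] obeys [14]

$$
\mathcal Z_{\rm excl}\le\sqrt{2\left[s-b\ln(1+s/b)\right]}\le\sqrt{2s}.
$$

A $2\sigma$ exclusion therefore needs at least two signal events, whatever the background. By Eq. (12), any selection of these pair-produced dileptons can exclude only couplings satisfying

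$$
g^\ast\ge0.17\,\sqrt{\frac{1+R_L}{R_L}}\;\frac{M}{1.5~{\rm TeV}} .
\tag{13}
$$

### B. The leading signal: $pp\to TW^+j$

The selection rule assumes that both jets are hard. It does not apply when one quark emits a longitudinal $W^+$ and recoils with $p_T\sim m_W$. For momentum fraction $\xi$, the flux of such bosons is [15]

$$
\frac{df_L}{dp_T^2}=\frac{g^2}{16\pi^2}\,\frac{1-\xi}{\xi}\,\frac{(1-\xi)m_W^2}{\left[p_T^2+(1-\xi)m_W^2\right]^2}.
\tag{14}
$$

It vanishes as $m_W\to0$ at fixed $p_T$, in agreement with Sec. II C. Its integral, $(g^2/16\pi^2)(1-\xi)/\xi$, is nevertheless unsuppressed. This is the behavior called ultra-collinear in Ref. [16].

The hard subprocess

$$
u_L(p_1)+G^+(p_2)\to T(p_3)+W^+(k)
$$

conserves hypercharge. Followed by $T\to W^+d_i$, it gives two positive leptons at order $\kappa^2$.

The transverse $W^+$ is radiated from either incoming leg. With the singlet vertex of Eq. (9), $\hat t=(p_1-k)^2$ and $\hat u=(p_2-k)^2$, the amplitude is, up to a phase,

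$$
\mathcal A=\frac{\lambda g}{\sqrt2}\,\bar u_3\left[\frac{(\not p_1-\not k)\not\epsilon^{\,\ast}}{\hat t}-\frac{2p_2\cdot\epsilon^\ast}{\hat u}\right]P_Lu_1 .
\tag{15}
$$

It vanishes for $\epsilon\to k$, as required. In the gauge $\epsilon\cdot p_2=0$ only the first term remains, and the polarization sum gives

$$
\sum\not\epsilon^{\,\ast}\not p_1\not\epsilon=2\not w,\qquad w=\frac{\hat t\,p_2-\hat s\,k}{\hat u}.
$$

Set $r=p_1-k$. The required products are

$$
p_3\cdot r=\frac{M^2+\hat t}{2},\qquad w\cdot r=\frac{\hat t(2\hat s+\hat u)}{2\hat u},\qquad p_3\cdot w=w\cdot r+\frac{\hat s}{2}.
$$

The trace is then

$$
\sum|\mathcal A|^2=\frac{2\lambda^2g^2}{\hat t^2}\left[2(p_3\cdot r)(w\cdot r)-\hat t\,p_3\cdot w\right]
=\lambda^2g^2\left[\frac{2\hat sM^2}{\hat t\hat u}-\frac{\hat s-M^2}{\hat t}\right].
\tag{16}
$$

Require $p_T(W^+)>p_0$ and define

$$
z=\frac{M^2}{\hat s},\qquad c_0=\sqrt{1-\frac{4z\,p_0^2}{(1-z)^2M^2}},\qquad L=\ln\frac{1+c_0}{1-c_0}.
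$$

The angular integrals are $\int d\hat t/(\hat t\hat u)=2L/(\hat s-M^2)$ and $\int d\hat t/(-\hat t)=L$. Averaging over the quark spin gives

$$
\hat\sigma(uG^+\to TW^+)=\frac{\lambda^2g^2}{32\pi\hat s}\,\mathcal K(z),\qquad \mathcal K(z)=\frac{(1+z)^2}{1-z}\,L .
\tag{17}
$$

As a check, the coefficient of $L$ is the sum of the quark and scalar splitting functions, $(1+z^2)/(1-z)$ and $2z/(1-z)$.

The luminosity $\mathcal L_{uW}$ needed here also controls single production of a charge-$5/3$ quark $X$, through $uW_L^+\to X$. For mass $m$ and $W$ coupling $\kappa_X$, that subprocess has $\hat\sigma=\pi\kappa_X^2(m^2/v^2)\,\delta(\hat s-m^2)$. Thus

$$
\Sigma(m)\equiv\frac{\sigma(pp\to Xj)}{\kappa_X^2}=\frac{\pi m^2}{v^2}\,\mathcal L_{uW}(m^2).
$$

Eliminating the luminosity, we obtain

$$
\boxed{\ \sigma(pp\to TW^+j)=\kappa^2\,\frac{g^2}{16\pi^2}\int dz\;\mathcal K(z)\;\Sigma\!\left(\frac{M}{\sqrt z}\right)\ }
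\tag{18}
$$

where $z$ runs over the range in which $c_0$ is real. This formula converts a known single-production curve into the same-sign rate, for any $M$ and $R_L$. It holds at leading power in $m_W^2/p_0^2$.

### C. Yield at the HL-LHC

By Eq. (14), $\Sigma(m)$ is an integral of nonnegative parton densities against $(1-m^2/x_1x_2S)_+$. It therefore decreases with $m$, and one published value suffices for a lower bound.

Table I of Ref. [4] gives $\sigma(pp\to Xj)=0.36$ pb at 14 TeV, for $m=1.8$ TeV and $\kappa_X=174/1800$. Hence $\Sigma(m)\ge38.5$ pb for $m\le1.8$ TeV.

Take $M=1.5$ TeV and $p_0=150$ GeV, and keep only $z\ge z_0=(1.5/1.8)^2$. The kernel takes the following values.

| $z$ | 0.694 | 0.72 | 0.75 | 0.78 | 0.80 | 0.819 |
|---|---|---|---|---|---|---|
| $\mathcal K$ | 22.8 | 22.9 | 22.3 | 19.8 | 15.6 | 0 |

The trapezoidal rule gives $\int\mathcal K\,dz\simeq2.4$. With $g^2/16\pi^2=2.7\times10^{-3}$ and a dilepton branching fraction of $\tfrac12(0.213)^2$, we find, before further cuts,

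$$
\sigma(pp\to TW^+j)\gtrsim250~{\rm fb}\times\kappa^2,\qquad N_{TW}\gtrsim1.7\times10^4\,\kappa^2,\qquad \frac{N_{TW}}{N_{TT}}\gtrsim\frac{0.48}{\kappa^2}.
\tag{19}
$$

These are lower bounds within the leading-order, leading-power calculation. The expansion parameter is $m_W^2/p_0^2\simeq0.3$, so corrections of several tens of percent are possible.

At $g^\ast=0.056$ and $R_L=\infty$, Eq. (19) gives about 13 events or more, against at most 0.022 from pair production. The associated process dominates throughout $g^\ast\le0.5$. It supplies two events already at $g^\ast\simeq0.022$, whereas pair production needs $g^\ast\ge0.17$.

Equation (19) discards all subprocess energies above 1.8 TeV. As an estimate only, suppose that $\Sigma$ falls no faster than $m^{-4}$ up to 3 TeV. The additional contribution is $\int_{0.25}^{z_0}\mathcal K\,(z/z_0)^2dz\simeq4.1$, which raises the yield from 13 to about 36 events.

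The limit in Ref. [7] corresponds to about 6.6 selected events at 41% efficiency. A selection for $TW^+j$ with the same efficiency and background would reach $g^\ast\simeq0.06$ using Eq. (19). With the enlarged estimate it would reach $g^\ast\simeq0.037$. These two figures are conditional benchmarks, not projections.

The existing cuts cannot simply be reused, because they require a second central jet with $p_T>150$ GeV. By Eq. (14), the recoiling quark exceeds this threshold in less than a quarter of the events. A suitable search would require two positive leptons, missing energy and one hard jet, and would allow the second jet to be soft or forward.

## IV. CONCLUSION

We have shown that $Z$ and Higgs exchange cancel in $uu\to TT$ for a singlet top partner and for every other single multiplet. The remaining cross section obeys Eq. (8). This rules out the projected HL-LHC reach of $g^\ast=0.056$–$0.074$ through pair production, together with the corresponding limits in the $g^\ast$–$R_L$ plane.

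The suppression extends at tree level to the full hard $W^+W^+jj$ amplitude at any width. Among nondegenerate VLQ sectors, it is lifted only by a doublet that couples to both $u_R$ and a right-handed down-type quark. For the minimal model of this kind we obtained the rate in closed form.

Same-sign dileptons remain a probe of the singlet through $pp\to TW^+j$. Its rate, Eq. (18), is quadratic in $g^\ast$, and at the previously claimed 1.5 TeV limit it exceeds pair production about 600-fold or more. Turning this rate into an exclusion contour requires a background study with a new jet selection.
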